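\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CP}{{\mathbb{CP}}}

\begin{document}
\title{Conformal foliations and Burgers' equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the Baird--Eastwood twistor description of conformal
foliations in the $3$-sphere. An explicit solution of Burgers' equation takes
the place of CR extension theory.
\end{abstract}
\maketitle

\section{Introduction}
A foliation by curves of a Riemannian $3$-manifold is conformal when flowing
along the leaves preserves angles in the normal planes. The unit tangent bundle
of $S^3$ is a real hyperquadric $Q\subset\CP_3$. In
\cite[Theorem~5 and Corollary~1]{be} Baird and Eastwood showed that a unit
vector field is tangent to a conformal foliation exactly when its range in $Q$
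has CR dimension~$1$. They also showed that, in the real-analytic case, this
range is cut out by a complex surface and the foliation comes from a Hermitian
structure near $S^3$ in~$S^4$. Closely related results are due to Baird and
Wood~\cite{bw1,bw2} and to Heller~\cite{h}. The substantial step is the passage
from three dimensions to four. In \cite{be} and \cite{h} it rests on extension
theorems for real-analytic CR manifolds, whilst in \cite{bw1,bw2} it goes by
way of Minkowski space.

In this article we take that step with a formula. A unit vector field
on~$\R^3$, with its values stereographically projected, is a complex function
$\zeta(q,r,s)$. If the field is real-analytic and its foliation is conformal,
then the Hermitian structure is the function $z(p,q,r,s)$ determined by
\begin{equation}\label{formula}
z=\zeta(q+ip,\;r-pz,\;s-ipz),
\end{equation}
and one application of the chain rule verifies this. Everything else is read
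off from the equations of a twistor line. The main results are
Theorem~\ref{main} and Corollary~\ref{equivalences}. Their proofs assume only
the implicit function theorem, the identity theorem, and the rotational
symmetry of the twistor fibration. In \S\ref{explicit} we also prove the two
explicit correspondences \cite[Theorems~6 and~7]{be}. The differential
equations we use, and the geometry behind~(\ref{formula}), are well known.
Their sources are given in~\S\ref{comparisons}.

\section{CR submanifolds and conformal foliations}
The {\em CR dimension\/} of a real submanifold $M\subset\CP_3$ at a point is
$\dim_\C(TM\cap iTM)$. Equivalently, it is the dimension of the space of
vectors of type $(0,1)$ in $\C\otimes TM$. If it is constant, then $M$ is a
{\em CR submanifold\/}. It is everywhere half of $\dim_\R M$ precisely when $M$
is a complex submanifold. For a real hypersurface $Q$ the bundle
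$H=TQ\cap iTQ$ has complex rank~$2$, and a {\em CR function\/} on $Q$ is a
smooth complex function whose differential is complex-linear on~$H$.

A unit vector field $U$ on a Riemannian $3$-manifold {\em defines a conformal
foliation\/} if ${\mathcal{L}}_Ug$ is proportional to the metric $g$
on~$U^\perp$. Extend $g=\langle\ ,\ \rangle$ complex-bilinearly and let $L$ be
any non-zero null vector orthogonal to~$U$. A real quadratic form on a
Euclidean plane is proportional to the metric if and only if it vanishes on a
non-zero null vector. The condition is therefore
\begin{equation}\label{shear}
\tfrac12({\mathcal{L}}_Ug)(L,L)=\langle\nabla_LU,L\rangle=0.
\end{equation}
Since $\langle L,L\rangle=\langle U,L\rangle=0$, it is unaffected by rescaling
$g$ and~$U$. Thus we may test it on $S^3$ by stereographic projection
to~$\R^3$.

\section{The twistor fibration}\label{twistors}
Let $(p,q,r,s)$ be Euclidean coordinates on $\R^4$ and put $\alpha=r+is$ and
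$\beta=p+iq$. Identify $\R^4$ with the quaternions by means of $\beta+j\alpha$.
The twistor fibration is
$$\tau:\CP_3\to S^4=\R^4\cup\{\infty\},\qquad
[Z]\mapsto(Z_2+jZ_1)(Z_3+jZ_4)^{-1}.$$
Write $\R^3=\{p=0\}$ and $S^3=\R^3\cup\{\infty\}$. The hyperquadric is
$$Q=\tau^{-1}(S^3)=
\{[Z]\mbox{ s.t.\ }\operatorname{Re}(Z_2\bar Z_3+Z_4\bar Z_1)=0\}.$$
The fibres of $\tau$ are projective lines. Hence each $[Z]$ determines a
complex structure $J_Z$ on $T_{\tau[Z]}S^4$, namely the one that makes
$d\tau$ complex-linear at~$[Z]$.

In the chart $[z_1,z_2,z,1]$, the fibre over $(\alpha,\beta)$ is
\begin{equation}\label{incidence}
z_1=\alpha z+\bar\beta,\qquad z_2=\beta z-\bar\alpha.
\end{equation}
The forms of type $(1,0)$ on this chart are therefore spanned by
\begin{equation}\label{coframe}
dz,\qquad dz_1-\alpha\,dz=z\,d\alpha+d\bar\beta,\qquad
dz_2-\beta\,dz=z\,d\beta-d\bar\alpha.
\end{equation}
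At each point the last two are pulled back from~$\R^4$, so they span the
$(1,0)$-forms of~$J_Z$. The $(0,1)$-vectors of $J_Z$ make up their common
kernel, which is spanned by
$$A=\partial_\alpha-z\,\partial_{\bar\beta}\quad\mbox{and}\quad
B=\partial_\beta+z\,\partial_{\bar\alpha}.$$
Since $Ap=-z/2$ and $Bp=1/2$, those annihilating $p$ are the multiples of
$$L=A+zB=\partial_\alpha-iz\,\partial_q+z^2\partial_{\bar\alpha}.$$
A section of $\tau$ with values in our chart is simply a complex function $z$
on the base, and (\ref{coframe}) immediately gives the following.

\begin{lemma}\label{lift}
Let $\sigma$ be the section given by a smooth function $z$ on an open subset
of\/ $\R^4$ or\/~$\R^3$, and let $V$ be a complex tangent vector to this set.
Then $\sigma_*V$ has type $(0,1)$ if and only if
$V\in\operatorname{span}\{A,B\}$ and $Vz=0$.
\end{lemma}

Let us recall what such sections represent. The span of $A$ and $B$ is totally
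null, so $J_Z$ is orthogonal. The $(0,1)$-vector $2(B-\bar zA)/(|z|^2+1)$ has
real part~$\partial_p$, so its imaginary part is
\begin{equation}\label{U}
U=J_Z\partial_p=
\frac{(|z|^2-1)\,\partial_q+2i\bar z\,\partial_\alpha
-2iz\,\partial_{\bar\alpha}}{|z|^2+1}.
\end{equation}
This is inverse stereographic projection from $\C\cup\{\infty\}$ onto the unit
sphere in~$\R^3$. All the $J_Z$ induce the standard orientation, as does the
one with $z=\infty$, and an orthogonal complex structure with this orientation
is determined by the image of~$\partial_p$. We shall only consider complex
structures with this orientation.

The group ${\mathrm{Sp}}(2)$ acts holomorphically and transitively on~$\CP_3$,
covering the action of ${\mathrm{SO}}(5)$ on~$S^4$ (see~\cite{a}), so these
conclusions also hold over~$\infty$. Thus $[Z]\mapsto J_Z$ identifies sections
of $\tau$ with almost Hermitian structures. Likewise, if $\partial_p$ is
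understood as the unit normal to~$S^3$, then $[Z]\mapsto J_Z\partial_p$
identifies sections of $Q\to S^3$ with unit vector fields. These are the
identifications of~\cite{be}, and they commute with rotations. In any local
question we may therefore rotate $S^4$, or $S^3$ as the case may be, so that
the section concerned lies in our chart. We do this without further comment.

\section{Hermitian structures and their initial values}
An almost Hermitian structure is {\em integrable\/} if its $(0,1)$-vector
fields are closed under Lie bracket. The next lemma is standard.

\begin{lemma}\label{hermitian}
A smooth section $J$ of $\tau$ over an open subset of $S^4$ is integrable if
and only if its range is a complex surface. In our chart, both conditions say
that $Az=Bz=0$.
\end{lemma}
\begin{proof}
The bracket $[A,B]=(Az)\,\partial_{\bar\alpha}+(Bz)\,\partial_{\bar\beta}$ has
no $\partial_\alpha$ or $\partial_\beta$ component, so it lies in the span of
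$A$ and $B$ just when $Az=Bz=0$. By Lemma~\ref{lift}, this is also the
condition for the range to have CR dimension~$2$.
\end{proof}

These equations imply $Lz=0$, which involves only the values of $z$ on~$\R^3$.
For the converse, notice that $Bz=0$ is Burgers' equation
$z_\beta+zz_{\bar\alpha}=0$. Solving it by characteristics
gives~(\ref{formula}).

\begin{lemma}\label{burgers}
Let $\zeta$ be a real-analytic solution of $Lz=0$ near a point of\/~$\R^3$.
Near this point in\/~$\R^4$, there is exactly one real-analytic solution of
$Az=Bz=0$ equal to $\zeta$ on\/~$\R^3$. It is given by\/~{\rm(\ref{formula})}.
\end{lemma}
\begin{proof}
Extend $\zeta$ holomorphically to complex values of $(q,r,s)$. The equation
$\zeta_\alpha-i\zeta\zeta_q+\zeta^2\zeta_{\bar\alpha}=0$ continues to hold,
with $\partial_\alpha$ and $\partial_{\bar\alpha}$ standing for
$\frac12(\partial_r\mp i\partial_s)$. When $p=0$, the right hand side of
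(\ref{formula}) does not depend on~$z$. The implicit function theorem therefore
provides a real-analytic solution $z$ of~(\ref{formula}), equal to $\zeta$
on~$\R^3$. As $2B=(1,-i,z,iz)$ in the coordinates $x=(p,q,r,s)$, we may write
(\ref{formula}) as
$$z=\zeta(P),\quad\mbox{where }P=x-2pB\in\{0\}\times\C^3.$$
Let $V$ be $A$ or~$B$. Then
$$VP=\big(V-2(Vp)B\big)-2p\,(Vz)\,\partial_{\bar\alpha}.$$
The first term lies in the span of $A$ and $B$ and annihilates~$p$. It is thus
a multiple of~$L$, formed with the value $z=\zeta(P)$, and so it annihilates
$\zeta$ at~$P$. The chain rule now gives
$$Vz=-2p\,\zeta_{\bar\alpha}(P)\,Vz,$$
whence $Vz=0$ for small~$p$.

For uniqueness, $Bz=0$ reads $z_p=iz_q-z(z_r+iz_s)$. By induction this
determines all the $p$-derivatives of $z$ along $\R^3$ from~$\zeta$.
\end{proof}

\section{The twistor description of conformal foliations}
Let $U$ be a smooth unit vector field on an open set $\Omega\subseteq S^3$.
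Regard it as a section of $Q\to S^3$ and let $M=U(\Omega)$ be its range.

\begin{thm}\label{main}
The field $U$ defines a conformal foliation if and only if $M$ is a CR
submanifold of CR dimension\/~$1$. In our chart, both conditions say that
$Lz=0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lift}, the CR dimension of $M$ is $1$ where $Lz=0$ and is $0$
elsewhere. On the other hand, $\partial_p+iU$ lies in the null plane spanned by
$A$ and~$B$, so $\langle U,V\rangle=i\,Vp$ for every $V$ in this plane. In
particular, $L$ is a non-zero null vector orthogonal to~$U$, and
$\langle U,2B\rangle=i$. Since $\partial L/\partial z=2B-\partial_p$, we obtain
$$\langle\nabla_LU,L\rangle=-\langle U,\nabla_LL\rangle
=-(Lz)\,\langle U,2B-\partial_p\rangle=-i\,Lz.$$
Hence (\ref{shear}) also says that $Lz=0$.
\end{proof}

\begin{cor}\label{equivalences}
If $U$ is real-analytic, then each of the following implies the others.
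\begin{itemize}
\item[(i)] The foliation defined by $U$ is conformal.
\item[(ii)] Locally, $M$ is the zero set of a CR function on $Q$ without
critical points.
\item[(iii)] $M=S\cap Q$ for a non-singular complex hypersurface $S$ defined
near $M$ in\/~$\CP_3$.
\item[(iv)] $U=J\partial_p$ for an integrable Hermitian structure $J$ defined
near\/ $\Omega$ in~$S^4$.
\end{itemize}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(iv). By Theorem~\ref{main} and Lemmas~\ref{hermitian}
and~\ref{burgers}, each point of $\Omega$ is the centre of a small round ball
in $S^4$ carrying a real-analytic integrable $J$ that induces~$U$. If two such
balls meet, then their intersection is convex and symmetric under reflection
in~$S^3$, so it is connected and meets~$S^3$. The two structures agree on it by
the uniqueness in Lemma~\ref{burgers} and the identity theorem. Hence $J$ is
well defined on the union of the balls.

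(iv)$\Rightarrow$(iii). Remove the closed set $S^3\setminus\Omega$ from the
domain of $J$ and let $S$ be the range of~$J$. Then $S\cap Q=M$, and $S$ is a
complex surface by Lemma~\ref{hermitian}.

(iii)$\Rightarrow$(ii). Let $f$ be a local holomorphic defining function
for~$S$. Then $f|_Q$ is a CR function with zero set~$M$. Along~$M$, the form
$df$ vanishes on $TM$ but not on~$TQ$, because its kernel has real
dimension~$4$. It is therefore non-zero on the tangent to the fibre of~$\tau$.
This tangent is a complex line, so $df$ maps $TQ$ onto~$\C$.

(ii)$\Rightarrow$(i). If $f$ is the CR function, then $TM=\ker df$ contains the
kernel of the complex-linear map $df:H\to\C$, and so contains a complex line.
Being $3$-dimensional, $M$ has CR dimension~$1$, and Theorem~\ref{main}
applies.
\end{proof}

\section{An example---the Hopf foliation}
Away from the $q$-axis, the field tangent to the Hopf circles is given by
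$\zeta=(1+iq)/\alpha$ (see \cite[\S7]{be}). Here $\zeta_{\bar\alpha}=0$ and
$\zeta_\alpha=-\zeta/\alpha=i\zeta\zeta_q$, so the foliation is conformal. The
substitution in (\ref{formula}) leaves $r+is$ unchanged and yields
$z=(1-\bar\beta)/\alpha$. By (\ref{incidence}) this says that $z_1=1$. We have
recovered from the foliation the plane $\{Z_1=Z_4\}$, from which it is
constructed in~\cite{be}.

\section{Explicit correspondences}\label{explicit}
\begin{thm}\label{graph}
The equation
$$z=\Phi\big((r+is)z-iq,\;iqz-(r-is)\big),$$
together with\/~{\rm(\ref{U})}, gives a bijection between
\begin{itemize}
\item holomorphic germs $\Phi$ at $0\in\C^2$ with $\Phi(0)=0$;
\item germs at $0\in\R^3$ of real-analytic unit vector fields $U$ that define
conformal foliations and have $U(0)=-\partial_q$.
\end{itemize}
\end{thm}
\begin{proof}
The graphs $z=\Phi(z_1,z_2)$ are the germs of complex surfaces at $0\in\C^3$
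transverse to the $z$-axis. This axis is the fibre of $\tau$ over the origin.
By the inverse function theorem and Lemma~\ref{hermitian}, these surfaces are
exactly the ranges of the real-analytic sections with $Az=Bz=0$ and $z(0)=0$.
By Lemma~\ref{burgers} and Theorem~\ref{main}, restriction to $p=0$ takes such
sections bijectively to the fields in the statement. Putting $p=0$ in
(\ref{incidence}) gives the displayed equation.
\end{proof}

The second correspondence concerns closed null $1$-forms, which are locally the
differentials of horizontally conformal maps to~$\C$. Give $\C^4$ the
coordinates $(z_1,z_2,z,w)$ and the symplectic form
$\eta=dz\wedge dz_1-dw\wedge dz_2$. To a real-analytic germ $(z,w)$ at
$0\in\R^3$ with value $(0,1)$, associate
\begin{align*}
F&=(\alpha z-iqw,\;iqz-\bar\alpha w,\;z,\;w):\R^3\to\C^4,\\
\omega&=2zw\,dq+iz^2\,d\alpha+iw^2\,d\bar\alpha.
\end{align*}

\begin{thm}\label{lagrangian}
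Requiring $F$ to take values in $\tilde S$ gives a bijection between
\begin{itemize}
\item germs at $(0,0,0,1)$ of complex Lagrangian surfaces
$\tilde S\subset\C^4$ transverse to the $(z,w)$-plane;
\item germs at $0\in\R^3$ of real-analytic closed null\/ $1$-forms $\omega$
with value $i\,dr+ds$.
\end{itemize}
\end{thm}
\begin{proof}
The form $2a\,dq+ib\,d\alpha+ic\,d\bar\alpha$ is null just when $a^2=bc$. Hence
each real-analytic null form with value $i\,dr+ds=i\,d\bar\alpha$ comes from
exactly one germ $(z,w)$, namely $w=\sqrt c$ and $z=a/w$. Substitution gives
$$\omega=iF^*(z\,dz_1-z_1\,dz-w\,dz_2+z_2\,dw),\quad\mbox{so}\quad
d\omega=2iF^*\eta.$$

Given~$\tilde S$, write it as a graph over the $(z_1,z_2)$-plane. At the origin
the first two components of $F$ vanish whatever the values of $z$ and~$w$. By
the implicit function theorem there is thus a unique $(z,w)$ for which $F$ maps
into~$\tilde S$. Then $F^*\eta=0$, so $\omega$ is closed.

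Conversely, let $\omega$ be closed and extend $F$ holomorphically to complex
$(q,r,s)$. We still have $F^*\eta=0$, so $dF$ has isotropic image and rank at
most~$2$. At the origin, $F^*dz_1=-i\,dq$ and $F^*dz_2=-d\bar\alpha$ are
independent. By the constant rank theorem, the image of $F$ is a Lagrangian
surface $\tilde S$ transverse to the $(z,w)$-plane. Any germ of a complex
surface containing the image of the real points contains the whole image, by
the identity theorem, so $\tilde S$ is unique.
\end{proof}

\section{Comparisons---the Kerr Theorem}\label{comparisons}
The equations $Az=Bz=0$ are the Euclidean form of those solved by the Kerr
Theorem~\cite{cf,pr}. The frame $A,B$ and the relations (\ref{incidence})
appear, with other conventions, in~\cite{bw1}. The equation $Lz=0$ and the
identity $d\omega=2iF^*\eta$ occur in \cite[\S8]{be}, after the main theorem
has been proved there. The intrinsic CR structure on the unit tangent bundle is
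due to LeBrun~\cite{l2}. Versions of Theorem~\ref{main} in terms of it are in
\cite{bw1} and in~\cite{h}, where the result is attributed to Pinkall. In those
accounts, as in~\cite{be}, the structure is first built from horizontal and
vertical parts and must then be matched with that of~$\CP_3$. Working from
(\ref{coframe}) removes the need for this comparison, and reduces the Nijenhuis
tensor to a single bracket.

Geometrically, (\ref{formula}) extends $\zeta$ as a constant along the null
planes of $\C^4$ that contain the integral lines of $L$ in~$\C^3$. The
correspondence between such lines and planes is due to LeBrun~\cite{l1}, and
Baird and Pantilie~\cite{bp} use it to extend horizontally conformal maps. See
\cite{t} for Kerr theorems in all odd dimensions. Baird and Wood~\cite{bw2}
extend $U$ along real light rays, show that vanishing shear propagates, and
then pass through $\C^4$ to~$\R^4$. In \cite{be} the extension is quoted from
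\cite[Corollary~1.8.10]{ber}, with the remark that the implicit function
theorem in the complexification could be used instead. The simplification in
Lemma~\ref{burgers} comes from extending along $B$, which depends affinely on
$z$ and does not involve~$\bar z$. This makes the extension explicit and lets
one computation verify both integrability equations.

\end{document}
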